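\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\sS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\vfi}{\varphi}
\newcommand{\inte}{\operatorname{int}}

\title[Sectional-Anosov flows in every homotopy type]
{Transitive sectional-Anosov flows in every homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

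\begin{document}

\begin{abstract}
Every finite connected complex is homotopy equivalent to the basin of a robustly transitive sectional-hyperbolic attractor. The attractor can be taken uniformly hyperbolic exactly when the Euler characteristic vanishes. In particular, flows have nontrivial hyperbolic attractors with simply connected basins, and balls of large dimension carry robustly transitive sectional-Anosov flows.
\end{abstract}

\maketitle

\section{Introduction}

A compact invariant set of a flow is \emph{hyperbolic} when the tangent bundle over it is the invariant sum of the flow direction, a uniformly contracted bundle $E^s$ and a uniformly expanded bundle $E^u$. Since Smale's survey \cite{Sm}, one of the basic problems of the theory has been to decide which spaces carry such dynamics. For an attractor of a flow, the first invariant to consider is the homotopy type of its basin, which is also the shape of the attractor.

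When no dynamical condition is imposed, every finite complex occurs, by a theorem of G\"unther and Segal \cite{GS}. Under hyperbolicity and transitivity, the known results point to rigidity. A closed manifold with a codimension one Anosov flow has a fundamental group of exponential growth \cite{PT}. In dimension three, the trapping region may even determine the attractor \cite{YY}. Oriented expanding attractors of diffeomorphisms force exponential growth in homology \cite{SW}. In higher dimensions, the standard examples of flows come from algebraic flows and from suspensions of attractors such as those of Williams \cite{Wi} and Farrell and Jones \cite{FJ}. Their basins have infinite fundamental group.

Sectional hyperbolicity \cite{MM} extends the theory to flows whose regular orbits accumulate on singularities, and the same problem arises for the resulting sectional-Anosov flows \cite{Mo}. The higher-dimensional attractors of \cite{BPV}, like the recent non-sectional-hyperbolic ones of \cite{ABMR}, are made by inserting a singularity into a suspension. Araujo, Arbieto and Salgado \cite{AAS}, extending \cite{Ar}, showed how to recognize sectional hyperbolicity from a continuous splitting and its Lyapunov exponents.

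Here we determine all homotopy types of basins, in both the hyperbolic and the sectional-hyperbolic case. The only restriction is the Poincar\'e--Hopf formula. As far as we know, no simply connected example was available in either case. Our manifolds have boundary and large dimension. We do not address the existence of Anosov flows on closed simply connected manifolds.

The main theorem is stated in Section~\ref{s:stat} and its applications in Section~\ref{s:app}. Section~\ref{s:B} deduces Theorem~\ref{B} from Theorem~\ref{A}. Section~\ref{s:br} reduces the construction to that of a branched flow, which is built in Sections~\ref{s:model} and~\ref{s:re}. Section~\ref{s:A} proves transitivity and its robustness.

\section{Statements of the results}\label{s:stat}

Let $X$ be a vector field on a compact connected manifold $M$, pointing inward along $\partial M$. Write $X_t$ for its flow and $M(X)=\bigcap_{t\ge0}X_t(M)$.

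\begin{definition}
A compact invariant set is \emph{sectional-hyperbolic} if its singularities are hyperbolic and it has a dominated splitting $E\oplus F$, with $\dim F\ge2$, such that $E$ is uniformly contracted and the area of every $2$-plane in $F$ is uniformly expanded. The flow is \emph{sectional-Anosov} if $M(X)$ is sectional-hyperbolic, and \emph{Anosov} if moreover there are no singularities. It is \emph{robustly transitive} if $M(X')$ has a dense forward orbit for every $X'$ that is $C^1$-close to $X$.
\end{definition}

In the Anosov case $M(X)$ is a hyperbolic set with $\dim E^u=\dim F-1$, by the Hyperbolic Lemma; see \cite{AAS}. An \emph{attractor} is a transitive attracting set. It is \emph{nontrivial} if it is not a single orbit.

\begin{maintheorem}\label{A}
Let $K$ be a finite connected complex, and let $u\ge\max\{3,\dim K\}$ satisfy $(-1)^u\chi(K)\ge0$. There is a compact manifold $M$, homotopy equivalent to $K$, with a $C^\infty$ robustly transitive sectional-Anosov flow that has $\dim F=u+1$ and exactly $|\chi(K)|$ singularities. Its maximal invariant set is a homoclinic class. The disc bundle of any vector bundle over $M$ also carries such a flow.
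\end{maintheorem}

Corners are always rounded. By the Poincar\'e--Hopf formula, the number of singularities cannot be smaller. A basin is homotopy equivalent to a smooth trapping neighbourhood of the attractor, so we obtain a classification.

\begin{corollary}
A finite connected complex $K$ is homotopy equivalent to the basin of a nontrivial hyperbolic attractor of a flow if and only if $\chi(K)=0$.
\end{corollary}

Sectional hyperbolicity will be checked with the following criterion.

\begin{theorem}[{\cite[Theorem B]{AAS}}]\label{crit}
Let $\Lambda$ be a compact invariant set whose singularities are hyperbolic. Suppose it has a continuous invariant splitting $E\oplus F$ that is dominated at the singularities. If, for every invariant probability on $\Lambda$, the Lyapunov exponents along $E$ are negative and the sum of any two exponents along $F$ (counted with multiplicity) is positive, then $\Lambda$ is sectional-hyperbolic.
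\end{theorem}

\subsection{Global clocks versus local clocks}
A suspension has a global \emph{clock}, that is, a circle-valued function increasing along orbits. The expansion takes place once in each turn of the clock, and the clock makes every periodic orbit homologically essential.

To expand a single direction, however, a clock is needed only along a hypersurface. We take a circle bundle whose fibre is null-homotopic, and cut its base by hypersurfaces over each of which the bundle is trivial. Along each hypersurface we insert a one-dimensional solenoid driven by its own clock. The solenoids are chosen so that they add nothing to the homotopy type. The result is expanding and agrees homotopically with $K$ below dimension $u$. We then redirect the flow on finitely many discs, which corrects the top dimensions and makes the flow transitive.

\section{Applications and other examples}\label{s:app}

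After adding enough dimensions, we can prescribe the manifold itself.

\begin{maintheorem}\label{B}
Let $N$ be a compact connected manifold. For every large $k$ there is a compact manifold $M$, with interior diffeomorphic to $\inte N\times\R^k$, that carries a robustly transitive sectional-Anosov flow with $|\chi(N)|$ singularities. If the Whitehead group of $\pi_1(N)$ vanishes, for instance if $N$ is simply connected, then $M=N\times D^k$.
\end{maintheorem}

Taking $N$ to be a point gives a Lorenz-like attractor that is the whole global attractor of a flow on a ball.

\begin{corollary}
For every large $n$, the ball $D^n$ carries a robustly transitive sectional-Anosov flow with one singularity.
\end{corollary}

\begin{corollary}\label{c:sph}
For every large $k$, the manifold $S^3\times D^k$ carries a transitive Anosov flow. Every finitely presented group is the fundamental group of a compact manifold with boundary that carries a transitive Anosov flow.
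\end{corollary}

For the last assertion, wedge a presentation complex with $2$-spheres or $3$-spheres until $\chi=0$.

\begin{remark}
Corollary~\ref{c:sph} has no analogue for diffeomorphisms. If a hyperbolic attractor of $f$ had a basin homotopy equivalent to $S^3$, then $E^u$ would be orientable. The Lefschetz formula would give at most two fixed points of $f^n$ in the attractor for every $n$, so the attractor would be finite.
\end{remark}

\section{Proof of Theorem~\ref{B}}\label{s:B}

This is Mazur's stabilization argument \cite{Ma}. Theorem~\ref{A} gives a homotopy equivalence $h:N\to M_0$. Choose a vector bundle $\zeta$ over $M_0$, of any sufficiently large rank, such that $h^*(TM_0\oplus\zeta)$ is stably isomorphic to $TN$. Its disc bundle $M$ carries the required flow.

By general position, $h$ is homotopic to an embedding $N\to\inte M$. The normal bundle is stably trivial and of large rank, hence trivial. So $N\times D^k$ embeds in $\inte M$ by a homotopy equivalence. Both manifolds have spines of codimension at least three, and therefore the region between their boundaries is an $h$-cobordism. It is a product if the Whitehead group vanishes. In every case it becomes a half-open collar when $\partial M$ is removed; see \cite{Mi}. \qed

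\section{Branched flows}\label{s:br}

We use a version of Williams' branched manifolds \cite{Wi} in which sheets are glued along open sets. From now on manifolds and compact sets need not be Hausdorff, unless this is stated. Homotopy types are weak homotopy types.

\begin{definition}
A \emph{branched flow} is a smooth vector field $V$ on a second countable $(u+1)$-manifold $\cM$ such that:
\begin{enumerate}
\item[(B1)] every point $x$ has a unique forward orbit $\vfi_t(x)$, defined for all $t\ge0$;
\item[(B2)] if $x,x'$ have no disjoint neighbourhoods, then $\vfi_t(x)=\vfi_t(x')$ for all $t>0$;
\item[(B3)] some $\vfi_T(\cM)$ is contained in a compact set $C$.
\end{enumerate}
It is \emph{expanding} if two further conditions hold. There are finitely many singularities, each with eigenvalues $1,\dots,1,-\frac12$. Over the regular points, $T\cM/\R V$ has a homogeneous function $\|\cdot\|$, locally comparable to a norm, such that for some $a>0$
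\begin{equation}\label{exp}
\|D\vfi_t v\|\ge e^{at}\|v\|\qquad(t\ge0).
\end{equation}
\end{definition}

By (B1), $\vfi$ is a smooth semiflow of local diffeomorphisms.

\begin{lemma}\label{glue}
Let $Y,Z$ be manifolds, $A\subset Y$ an open set and $f:A\to Z$ a local diffeomorphism. If $Y\to Z\cup_fY$ is locally injective, then $Z\cup_fY$ is a manifold, weakly equivalent to the double mapping cylinder of $Y\leftarrow A\to Z$.
\end{lemma}

\begin{proof}
The maps from $Y$ and $Z$ are open and locally injective, so they provide charts. Let $h$ map a compact polyhedron into $Z\cup_fY$. On the closed set $h^{-1}(Y\setminus A)$ it lifts uniquely to $Y$. Since $Y\to Z\cup_fY$ is a local homeomorphism, the lift extends to a neighbourhood. A cutoff function, used as the cylinder coordinate, gives a lift of $h$ to the double mapping cylinder.

If a lift is prescribed on a subpolyhedron, add to the closed set the points lifted to the half of the cylinder next to $Y$. The new lift is then homotopic to the prescribed one on the subpolyhedron, by interpolating the cylinder coordinates. This proves weak equivalence.
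\end{proof}

\begin{remark}\label{attach}
Suppose that $Z$ and $Y$ have vector fields satisfying (B1) and (B2), except that orbits in $Y$ may cease to exist after entering $A$. Suppose that $A$ is forward invariant and that $f$ preserves the fields. Suppose also that orbits through the frontier of $A$ come from $Y\setminus\overline A$ and enter $A$ at once. Flowing for a short time then shows that $Y\to Z\cup_fY$ is locally injective and that (B2) holds in the union. A point of $Y\setminus A$ has its immediate past outside $Z$, so (B1) holds too. We call this \emph{attaching the piece $Y$}.
\end{remark}

\begin{proposition}\label{real}
Let $(\cM,V)$ be a connected expanding branched flow. There are a Hausdorff manifold $W$ with a smooth field $X$, and a submersion $\varpi:W\to\cM$ sending $X$ to $V$, with the following properties.
\begin{enumerate}
\item The map $\varpi$ is a weak equivalence, the flow contracts its fibres, and it is a bijection on singularities.
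\item There is a compact trapping manifold $M\subset W$, homotopy equivalent to $W$, on which $X$ is sectional-Anosov with $E=\ker D\varpi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We add contracting coordinates that record the past, as in Smale's solenoid.

\emph{Step 1: smooth functions.} Write $x\approx x'$ if $x,x'$ have no disjoint neighbourhoods. This relation is closed. It holds exactly when $\vfi_tx=\vfi_tx'$ for all $t>0$, so it is an equivalence relation. In $C$, classes are compact and closed sets have closed saturations. Hence $\bar C=C/{\approx}$ is compact Hausdorff. Put $q(x)=[\vfi_Tx]\in\bar C$.

The map $\bar C\to\cM$ induced by $\vfi_1$ is continuous and has finite fibres. Given $z\in\bar C$, take a small open neighbourhood $U$ whose closure maps into a chart and contains no other point of the fibre of $z$. Take a bump function $b$ at $\vfi_1z$ whose support misses $\vfi_1(\partial U)$. Let $G$ equal $b\circ\vfi_1$ on $U$ and zero elsewhere. Then $G\circ q$ is smooth and has bounded derivative along $V$. Thus $\bar C$ has arbitrarily fine finite partitions of unity by functions with these two properties.

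\emph{Step 2: separating pasts.} By compactness and the lower bound for periods of Lipschitz fields \cite{Yo}, there is $\epsilon>0$ such that no regular orbit has period at most $\epsilon$. Consider the triples $(c,c',s)\in C\times C\times[0,2\epsilon]$ with
\[
\vfi_\epsilon c\approx\vfi_sc',\qquad\vfi_\epsilon c\ne\vfi_sc'.
\]
They form a closed, hence compact, set, because $\cM$ is locally Hausdorff. For such a triple $c\not\approx c'$. Otherwise $s\ne\epsilon$, and the orbit of $c$ would eventually have period $|s-\epsilon|$. All the points involved would then be singular, hence equal.

Choose a partition of unity $G=(G_1,\dots,G_k)$ as in Step 1 such that no support contains both $[c]$ and $[c']$ for any of these triples.

\emph{Step 3: the manifold.} On $\cM\times(-1,2)^k$ consider the semiflow $\Phi$ of
\[
X(x,y)=\bigl(V(x),\ \kappa(G(q(x))-y)\bigr),
\]
with $\kappa$ large. Put $L=T+2\epsilon$. Let $W_x$ be the convex hull of the fibre over $x$ of the image of $\Phi_L$, and let $W=\bigcup_x\{x\}\times W_x$. This set is open and forward invariant. The set $W_x$ is the convex hull of the points
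\begin{equation}\label{past}
e^{-\kappa L}y_0+\int_0^L\kappa e^{-\kappa(L-t)}G([\vfi_{T+t}p])\,dt,
\qquad\vfi_Lp=x,\quad y_0\in(-1,2)^k.
\end{equation}

Let $x\approx x'$ be distinct. The part $t>2\epsilon$ of the integral is the same for all pasts of $x$ and of $x'$. Let $I$ consist of the indices $i$ such that the support of $G_i$ contains some $[c]$ with $\vfi_\epsilon c=x$. Along every past of $x'$, the function $\sum_IG_i$ vanishes for $t\le2\epsilon$. Along every past of $x$ it equals $1$ at $t=\epsilon$, and so it exceeds $1/2$ on $[\epsilon,\epsilon+\eta]$, for a uniform $\eta\in(0,\epsilon)$. Therefore the functional $\sum_Iy_i$ separates $W_x$ from $W_{x'}$ once
\[
\tfrac12\bigl(e^{\kappa(\epsilon+\eta)}-e^{\kappa\epsilon}\bigr)>3k.
\]
It follows that $W$ is Hausdorff.

The projection $\varpi:W\to\vfi_L(\cM)$ has nonempty convex fibres. Maps from compact polyhedra lift, relative to subpolyhedra, by a partition of unity on the polyhedron. So this projection is a weak equivalence. The inclusion $\vfi_L(\cM)\subset\cM$ has homotopy inverse $\vfi_L$.

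The image of $\Phi_T$ lies in a compact set, so $\Phi_{L+T}(W)$ lies in a compact subset of $W$. Hence $\Lambda=\bigcap_t\Phi_t(W)$ is compact and attracts $W$. We take for $M$ a sublevel set of a smooth Lyapunov function.

\emph{Step 4: the splitting.} The vertical bundle $E$ is contracted at rate $\kappa$, and the cocycle on $TW/E$ is $D\vfi_t$. For a regular ergodic measure, \eqref{exp} and Poincar\'e recurrence show that this quotient has one zero exponent and $u$ exponents at least $a$. At a singularity its exponents are $1,\dots,1,-\frac12$.

A continuous subadditive family with negative rate for all invariant measures has uniformly negative rate \cite[Proposition 3.4]{Ar}. So the inverse of the quotient cocycle is $O(e^t)$. For $\kappa>2$ the graph transform gives a continuous invariant complement $F$ of $E$. Theorem~\ref{crit} now applies.
\end{proof}

\begin{remark}\label{bundle}
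Given a Euclidean vector bundle over $W$, lift $X$ by a metric connection and subtract $\kappa$ times the radial field. Proposition~\ref{real} then holds for the total space, with the disc bundle over $M$ in place of $M$.
\end{remark}

\section{An expanding model of a circle bundle}\label{s:model}

Fix $K$ and $u$ as in Theorem~\ref{A}, with $K$ simplicial, and put $\pi=\pi_1(K)$. We call $1,\dots,u$ \emph{colours} and write $S^1=\R/\Z$.

\subsection{The solenoids}

\begin{lemma}\label{words}
For each colour $i$ there is a substitution $\ell_j\mapsto w_j$, on $n_i\ge2$ letters and with matrix $A_i$, such that:
\begin{enumerate}
\item each $w_j$ is a positive palindrome of length at least three beginning with $\ell_1$, and $w_1$ begins with $\ell_1^5$;
\item for $j<n_i$, the word $w_j$ consists of one $\ell_{j+1}$ and copies of $\ell_1$;
\item the group $\langle\ell_j\mid\ell_j=w_j\rangle$ is trivial;
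\item $\det\bigl(I-\bigotimes_{i\in S}A_i\bigr)=1$ for each nonempty set $S$ of colours.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $i$. Take $f\in\Z[x]$ with $f(0)>0$ that vanishes at $1$ and at all nonzero eigenvalues of tensor products of distinct earlier matrices. Put $n=\deg f+1$. For a large even integer $d$ let
\[
h(x)=x^n-2d\,x^{n-1}f(1/x),\qquad e_1=1,\quad e_2=x-d,\quad e_{j+1}=xe_j-2\quad(1<j<n).
\]
Write $xe_n-h=\sum c_je_j$. The coefficients of the left side are even and $O(d)$. So the $c_j$ are even, and
\[
c_n=(2f(0)-1)d,\qquad c_j=dc_{j+1}+2(c_{j+2}+\dots+c_n)+O(d).
\]
Hence all $c_j$ are positive for large $d$. Set
\[
w_1=\ell_1^{d/2}\ell_2\ell_1^{d/2},\qquad w_j=\ell_1\ell_{j+1}\ell_1\quad(1<j<n),\qquad
w_n=\ell_1^{c_1/2}\cdots\ell_n^{c_n/2}\ell_n^{c_n/2}\cdots\ell_1^{c_1/2}.
\]
Then $A_i$ is multiplication by $x$ on $\Z[x]/(h)$, so $\det(I-xA_i)=1-2d\,xf(x)$. This equals $1$ at $0$ and at every root of $f$, which gives (4). The group in (3) is cyclic by (2), and has order $\det(I-A_i)=1$.
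\end{proof}

Let $\lambda\in(1,2]$ be a number, to be fixed later. For $0\le t\le1$, let $R_t$ consist of $n_i$ copies of $\R/100\Z$, called \emph{petals}, glued along $|x|<1+t$. Realize the substitution by a local diffeomorphism $g_i:R_1\to R_0$. We take it to commute with $\iota(x)=-x$, to have derivative at least $\lambda$, and to send $x$ to $\lambda x$ in the first petal when $|x|\le3$.

Let $\cT_i=\bigcup_{0<t\le1}R_t\times\{t\}$. Its flow increases the \emph{clock} $t$ at unit speed, and applies $g_i$ on passing $t=1$. With flow boxes as charts, $\cT_i$ is compact and satisfies (B1) and (B2). Let $p_i$ be the periodic orbit $x=0$. There is a local diffeomorphism
\[
j_i:\R\times S^1\to\cT_i,\qquad\vfi_s\,j_i(\xi,t)=j_i(\lambda^s\xi,t+s),
\]
given by $(\lambda^{-t}\xi,t)$ in the first petal for $|\xi|\le3$. The points whose orbits land on $p_i$ are dense.

Let $\cT_S$ be the fibre product of the $\cT_i$, $i\in S$, over their clocks, with $\cT_\emptyset=S^1$. It has the homotopy type of the mapping torus of $\prod_Sg_i$. By Lemma~\ref{words}(4), the K\"unneth formula and the Wang sequence,
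\begin{equation}\label{circle}
\text{the clock }\cT_S\to S^1\text{ is an integral homology equivalence.}
\end{equation}
The \emph{bottom piece} is $Y_0=\cT_{\{1,\dots,u\}}$. It contains the periodic orbit $\gamma=(p_1,\dots,p_u)$. Put $J=(j_1,\dots,j_u):\R^u\times S^1\to Y_0$.

\subsection{A cubulation with small hyperplanes}
Cover $\partial\Delta^{u+1}$ by the sets $\beta_a$, $0\le a\le u+1$, where the $a$-th barycentric coordinate is at least $1/(2u+4)$. Their interiors also cover. Each intersection $\beta_U=\bigcap_{a\in U}\beta_a$, $U\neq\emptyset$, is empty or a cone.

Take a triangulation in which the $\beta_a$ are subcomplexes. Subdivide it barycentrically until every closed vertex star lies in some $\beta_a$, and some $u$-simplex $\square$ has all its closed vertex stars inside $\inte\beta_0\setminus\bigcup_{a\ne0}\beta_a$. The vertices are coloured $0,\dots,u$ by dimension.

Identify every $u$-simplex with $[0,1]^u$ by the same PL homeomorphism. It sends the facet opposite the vertex of colour $i\ge1$ to $\{x_i=0\}$, and the remaining facet to $\bigcup_i\{x_i=1\}$. This cubulates the sphere, and the $\beta_a$ are unions of faces. Each component of $\{x_i=1/2\}$ is a sphere inside the star of a vertex of colour $i$, parallel to its link.

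In the standard cubulation of $\R^u$, replace $[0,1]^u$ by the ball $\partial\Delta^{u+1}\setminus\inte\square$. Call the result $B$. The functions $x_i$ extend to $B$ by reflection in the walls. Put
\[
\xi_i=10\min\{x_i,1-x_i\},\qquad H_i=\{x_i=1/2\}.
\]
There are commuting product decompositions $\{\xi_i>0\}=H_i\times(0,1)$.

Let $c$ be the cell dual to a face. Write $o_c$ for the centre of the face and $S(c)$ for the set of its directions, so that $\dim c=u-|S(c)|$. Let $C_c$ be the component of $o_c$ in
\[
\{x_i=1/2\text{ for }i\in S(c),\ \ \xi_i<2\text{ for }i\notin S(c)\}.
\]
On $C_c$, the notation $\xi_i$ always refers to $i\notin S(c)$. Each component of $\{\xi_i>1/2\}\subset C_c$ is a product $(1/2,2)\times C_{c'}$, where $c'$ is a facet of $c$ with $S(c')=S(c)\cup\{i\}$. We identify the closed cell with $\{\max\xi_i\le1\}$, and collapse $C_c$ onto it by replacing each $\xi_i$ with $\min\{\xi_i,1\}$.

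\begin{lemma}\label{smooth}
There is a smoothing of $B$ in which the product decompositions are smooth on the sets $\{\xi_i>1/2\}$. It is diffeomorphic to $\R^u$ by a map equal to the identity outside a small neighbourhood of the inserted ball. For $1/2<r<2$, each set $\{\max\xi_i\le r\}\subset C_c$ is a smooth disc after rounding corners.
\end{lemma}

\begin{proof}
We use three facts of PL smoothing theory \cite{HM}. A smoothing of $N\times\R^k$ that is a product near $A\times\R^k$, with $A$ closed, is concordant to a product smoothing relative to a neighbourhood of that set. Concordances extend after shrinking their domain, and are realized by isotopies. A smoothing of a PL ball is a standard disc.

The manifold $B$ is PL homeomorphic to $\R^u$ relative to the outside of the inserted ball. Start with the induced smoothing. Apply the first two facts to the sets $\bigl(\bigcap_{i\in S}H_i\bigr)\times(0,1)^S$ in order of decreasing $|S|$. At each stage shrink the intervals slightly, and work relative to the regions already treated and to the outside region. Two regions of the same stage overlap only in an earlier region, so the changes are compatible. Dual cells are PL balls, and the third fact gives the last assertion.
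\end{proof}

Let $\DD$ be the union of the closed cells dual to the faces of the inserted ball. It is a disc bounded by $\partial[-\frac12,\frac32]^u$. Let $\DD^\flat$ be the cube $[-\frac12,\frac32]^u$ with its standard dual cells, and let $\sS$ be the sphere $\DD\cup_\partial\DD^\flat$.

For an interior cell $c$ of $\DD$, let $I(c)$ be the set of $a$ such that $\beta_a$ contains the face dual to $c$. For the cells of $\DD^\flat$ put $I(c)=\{0\}$. These sets are nonempty, and $I(c')\subset I(c)$ when $c'$ is a face of $c$.

\subsection{A complex approximating $K\times\mathbb{CP}^\infty$}
Let $P$ be a finite triangulation of $K\times\mathbb{CP}^{u+1}$. Define a complex $Q$ whose cells are the pairs $(c,\phi)$, where $c$ is a cell of $\sS$ and $\phi$ maps $I(c)$ into the vertex set of some simplex of $P$. Faces are obtained by restricting $\phi$. This is a variant of the inflation of a complex in \cite{BWW}.

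For a simplex $\sigma$ of $P$, let $Q(\sigma)$ be the subcomplex on which $\phi$ takes values in $\sigma$. By induction on cells, choose $\rho:Q\to P$ with $\rho(Q(\sigma))\subset\sigma$ for all $\sigma$. A map from $\{0,\dots,u+1\}$ to the vertices of $\sigma$ defines a \emph{section} $s:\sS\to Q(\sigma)$. Every cell lies in some section. Contracting $\rho\circ s$ in $\sigma$ gives a class in $\pi_{u+1}(P,Q)$.

From now on $c$ denotes a cell of $Q$, and $H_i\subset Q$ is the union of the cells with $i\in S(c)$.

\begin{lemma}\label{Q}
The map $\rho$ is $u$-connected, and the sections generate the $\Z\pi$-module $\pi_{u+1}(P,Q)$. The restriction of $\rho$ to each component of $H_i$ is null-homotopic.
\end{lemma}

\begin{proof}
Fix a vertex $*$ of $\sigma$. Group the open cells of $Q(\sigma)$ according to the set $U=\{a:\phi(a)\ne*\}$ and the map $\phi|_U$. Each group is a copy of the open set $O_U=\bigcup_{I(c)\supset U}\inte c\subset\sS$, attached to groups with smaller $U$.

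We have $O_\emptyset=\sS$. Any other nonempty $O_U$ is the open star neighbourhood of the cone $\beta_U$, with the ball $\square$ replaced by another ball if $U=\{0\}$. A regular neighbourhood of a cone in a PL manifold is a ball. So, up to homotopy, each of these groups attaches one $u$-cell. Hence $Q(\sigma)$ is a wedge of $u$-spheres. The sections form a basis of its $u$-th homology, since their matrix in terms of these cells is triangular.

As $Q(\sigma)\cap Q(\sigma')=Q(\sigma\cap\sigma')$, the complex $Q$ is the homotopy colimit of the $Q(\sigma)$. Thus $\rho$ is an isomorphism on $\pi_1$. On universal covers, the spectral sequence of the homotopy colimit gives $H_q(\widetilde P,\widetilde Q)=0$ for $q\le u$, and shows that $H_{u+1}(\widetilde P,\widetilde Q)$ is generated by the groups $H_u(Q(\sigma))$. Now apply the Hurewicz theorem.

All the cells in a component of $H_i$ have a common index $a\in I(c)$, by the choice of triangulation. If the component meets a copy of $\DD^\flat$, take $a=0$. The vertex $\phi(a)$ is constant on the component, so $\rho$ maps the component into the star of that vertex.
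\end{proof}

Let $\cE\to Q$ be the pullback of the Hopf circle bundle. The total space of this bundle over $P$ is $K\times S^{2u+3}$. So $\cE\to K$ is $u$-connected, the circle fibre is null-homotopic in $\cE$, and the lifted sections generate $\pi_{u+1}(K,\cE)$.

\subsection{Clocks and vector fields}
The copies of $\DD^\flat$ in $Q$ are disjoint. Add edges to their union to obtain a contractible subcomplex $Q_0$ containing all the vertices. The components of $Q_0\cap H_i$ are contractible.

Call a map on a subcomplex \emph{tame} if its pullback to each $C_c$ is smooth and, for some $\delta>0$, factors through $C_{c'}$ on each component of $\{\xi_i>1-\delta\}$. Relative smooth approximation, applied cell by cell, makes continuous maps tame. We take the classifying map of $\cE$ to be tame, and write $\cE_c\to C_c$ for the resulting smooth bundles.

A \emph{clock} over a subcomplex is a tame $S^1$-equivariant map from the part of $\cE$ above it to $S^1$. Choose:
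\begin{itemize}
\item a clock $\theta_0$ over $Q_0$;
\item a clock $\theta_i$ over each $H_i$, equal to $\theta_0$ over $Q_0\cap H_i$, which exists by Lemma~\ref{Q};
\item for each section $s$, a clock $\theta_s$ over $s(\DD)$, equal to $\theta_0-\frac12$ over $s(\partial\DD)$, which exists since $u\ge3$.
\end{itemize}

The components of $H_i\cap s(\DD)$ are $(u-1)$-spheres or discs, and each meets $s(\partial\DD)$ in an empty or connected set. So $\theta_i-\theta_s$ has a real lift $a_{i,s}$, equal to $\frac12$ near $s(\partial\DD)$. Subtract from $\theta_s$ a nonnegative tame function that vanishes on $s(\partial\DD)$ and is large away from it. In this way we arrange $a_{i,s}\ge\frac12$. We also arrange that, near the centre of each $u$-cell $c\not\subset Q_0$, all the $\theta_s$ defined there equal a single function $\theta_c$.

\begin{lemma}\label{fields}
For $\lambda$ close to $1$ there are $S^1$-invariant fields $V_c$ on the $\cE_c$ such that:
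\begin{enumerate}
\item on each component of $\{\xi_i>1-\delta\}$, the field $V_c$ projects to $V_{c'}$ and $V_c\xi_i=(\log\lambda)(V_c\theta_i)\xi_i$;
\item $V_c\theta>0$ for each chosen clock $\theta$ defined over $c$;
\item the projection of $V_c$ to $C_c$ has a radial source at $o_c$, and every other orbit goes from $o_c$ to $\{\max\xi_i>1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c\subset Q_0$, then $C_c$ is a cube with coordinates $\tilde\xi_i\in(-2,2)$, where $|\tilde\xi_i|=\xi_i$ for $\xi_i>2/3$. Take
\[
V_c=\partial_{\theta_0}+(\log\lambda)\sum\tilde\xi_i\,\partial_{\tilde\xi_i}.
\]
Condition (2) holds if $\lambda$ is close to $1$.

Treat the other cells in order of dimension, decreasing $\delta$ as needed. Condition (1) determines $V_c$ on $\{\max\xi_i>1-\delta\}$, consistently on overlaps. There (2) holds by tameness, and the projected field points outward. Lemma~\ref{smooth} lets us extend the projected field over the remaining disc so that (3) holds. Choose an invariant lift. Adding a large positive multiple of the generator of the circle action, cut off in the collar, gives (2).
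\end{proof}

\subsection{The model}
For each cell define the piece
\[
Y_c=\bigl\{(e,(y_i)_{i\in S(c)}):e\in\cE_c,\ y_i\in\cT_i,\ y_i\text{ has clock }\theta_i(e)\bigr\}.
\]
The point $e$ follows $V_c$, and $y_i$ follows the flow of $\cT_i$ at speed $V_c\theta_i$. The \emph{core} of $Y_c$ is the part over $o_c$. Flowing each $y_i$ forward by a real lift of its phase difference shows that $Y_c$ is fibre homotopy equivalent to $C_c\times\cT_{S(c)}$ over $C_c$.

On the component of $\{\xi_i>1\}$ belonging to a facet $c'$, define a map $Y_c\to Y_{c'}$ by projecting $e$, keeping the old $y$-coordinates, and adding
\begin{equation}\label{new}
y_i=j_i(\pm\xi_i,\theta_i(e)).
\end{equation}
The sign is $+$ if $x_i(o_c)=0$ and $-$ if $x_i(o_c)=1$. These maps are local diffeomorphisms, they commute on overlaps, and they preserve the fields by Lemma~\ref{fields}(1).

The pieces over $Q_0$ are mapped into $Y_0$ as follows. Give each vertex of $Q_0$ a vector of signs, so that crossing an edge $c$ of $Q_0$ changes exactly the sign of the colour missing from $S(c)$. This is possible on a copy of $\DD^\flat$ and along a tree. For $c\subset Q_0$ and $i\in S(c)$, send $y_i$ to $y_i$ or $\iota y_i$ according to the $i$-th sign. For $i\notin S(c)$, use the coordinate $j_i(\tilde\xi_i,\theta_0)$, with $\tilde\xi_i$ oriented to agree with \eqref{new} and the signs. The resulting maps $Y_c\to Y_0$ preserve the fields and are compatible with \eqref{new}.

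Starting from $Y_0$, attach the pieces $Y_c$, $c\not\subset Q_0$, along $\{\max\xi_i>1\}$ in order of dimension. By Remark~\ref{attach} we obtain a compact branched flow $\cM_0$. The attached pieces with $\dim c=u$ are solid tori, called \emph{top pieces}. Let $\bar\cE\simeq\cE$ be obtained by collapsing $\cE|_{Q_0}$ to $S^1$ by $\theta_0$. Forgetting the $y_i$ gives a map $\cM_0\to\bar\cE$.

\begin{lemma}\label{type}
This map is a weak equivalence. So is its restriction to the manifold obtained before attaching the top pieces, as a map to the part of $\bar\cE$ over the $(u-1)$-skeleton.
\end{lemma}

\begin{proof}
One argument covers both cases, since $u\ge3$ and the circle fibre is already null-homotopic over the $2$-skeleton.

Repeat the construction with $\R\times S^1$ in place of each $\cT_i$ and the identity in place of $j_i$. The result $\cM_{\rm lin}$ is weakly equivalent to $\bar\cE$, by Lemma~\ref{glue} applied piece by piece. The $j_i$ induce a map $\cM_{\rm lin}\to\cM_0$ over $\bar\cE$. In particular $\gamma$ is null-homotopic in $\cM_0$.

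Conjugation by $\gamma$ acts on the petals by the substitutions. So the petals are null-homotopic too, by Lemma~\ref{words}(3). Thus $\pi_1(Y_0)$ maps trivially to $\pi_1(\cM_0)$. By van Kampen's theorem, $\pi_1(\cM_0)$ is generated by one loop for each attached edge piece, and these loops come from $\cM_{\rm lin}$. Hence $\cM_0\to\bar\cE$ is an isomorphism on $\pi_1$.

The coefficient system $\Z\pi$ is trivial on each piece. By \eqref{circle}, Lemma~\ref{glue} and the Mayer--Vietoris sequence, the map is an isomorphism on homology with these coefficients. Whitehead's theorem completes the proof.
\end{proof}

\subsection{Transverse discs with a common boundary}
The curve $\xi\mapsto j_i(\xi,\frac12)$, $\xi\ge0$, begins with five turns around the first petal. Let $R\subset(0,\infty)^u$ be the product of the intervals that parametrize the second, third and fourth turns. Put $\Delta_\flat=J(\cdot,\frac12)|_R$.

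A \emph{filling} is an immersion $\Delta$ of $R$, transverse to the flow, that equals $\Delta_\flat$ near $\partial R$. Together with $\Delta_\flat$ it forms a sphere $z(\Delta)$ based in $Y_0$.

\begin{lemma}\label{fill}
Each section $s$ has a filling $\Delta_s$ in $\cM_0$ such that $z(\Delta_s)$ corresponds, up to sign, to the lift of $s$ to $\bar\cE$. For $c\subset s(\DD)$, it meets the core of $Y_c$ in a product of first petals. Near the core of a top piece it lies in $\{\theta_c=0\}$.
\end{lemma}

\begin{proof}
Parametrize the first petal at clock $\frac12$ by $\alpha_i:[0,1]\to\cT_i$, with $\alpha_i(x)=j_i(10x,\frac12)$ for $x\le\frac15$ and $\alpha_i(1-x)=\iota\alpha_i(x)$. For $a\ge\frac12$, reparametrize $\vfi_{a-1/2}\circ\alpha_i$ to get a smooth family of symmetric curves $\alpha_i^a$, with $\alpha_i^{1/2}=\alpha_i$ and $\alpha_i^a(x)=j_i(10x,a)$ for $x\le\frac15$.

For $c\subset s(\DD)$, on the open subset $C_c\times(\frac1{10},\frac9{10})^{S(c)}$ of $B$, set
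\[
\Delta_s(q,x)=\bigl(e,\ (\alpha_i^{a_{i,s}(q)}(x_i))_{i\in S(c)}\bigr)\in Y_c,
\]
where $e$ is the point over $q$ with $\theta_s(e)=0$. These formulas agree on overlaps, by \eqref{new}. They define an immersion, which is transverse to the flow because $V_c\theta_s>0$.

Near $\partial\DD$, in the standard coordinates $t_i$ of $\R^u$, the map is $(\alpha_i(\pm t_i\bmod1))_i$ with fixed signs. Extend it by this formula up to $\partial[-1,2]^u$. Lemma~\ref{smooth} now lets us reparametrize it as a filling. Forgetting the $y_i$ gives the lifted section and collapses $\Delta_\flat$ to a point.
\end{proof}

\section{Redirecting the flow}\label{s:re}

\subsection{Additional pieces}
We enlarge $\cM_0$ by finitely many pieces of two kinds. Each comes with one new filling.

A \emph{copy} of a top piece $Y_c$ is a second solid torus, attached by the same map. We count it as a top piece. Its filling is obtained from some $\Delta_s$ through $Y_c$ by passing through the copy instead.

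A \emph{Lorenz piece}, modelled on the singularity of \cite{BPV}, is
\[
\{(x,z)\in\R^u\times\R:|x|<2,\ |z|<2\},\qquad\dot x=x,\quad\dot z=-z/2.
\]
Let $k:S^{u-1}\times(-4,4)\to\inte R$ parametrize a round annulus, with radius increasing in the second variable. Attach the piece along $\{|x|>1\}$ by
\[
(x,z)\mapsto\vfi_{\log|x|}\,\Delta_\flat\bigl(k(x/|x|,z|x|^{1/2})\bigr).
\]
Its filling starts as the disc $\{z=1\}$. In $1<|x|<2$ we cut off the time $\log|x|$ to zero, and then continue outward by $\Delta_\flat$. This filling meets the stable line $\{x=0\}$ once.

Let $\cM_1$ be any such enlargement. We call its flow $\vfi$ the \emph{old flow}.

\begin{lemma}
The old flow is an expanding branched flow.
\end{lemma}

\begin{proof}
Remark~\ref{attach} gives (B1) and (B2). For (B3), add to $\cM_0$ the sets $\{|x|\le1,|z|\le1\}$.

In $Y_c$, the normal bundle of the flow is the invariant sum of the normal bundles in $\cE_c$ and in the $\cT_i$. The first is expanded exponentially, by Lemma~\ref{fields}(3). So are the others, since $g_i'\ge\lambda$ and the clocks have speed bounded below. In a Lorenz piece, $|v\wedge V|$ grows at rate at least $\frac12$. An orbit changes pieces at most $u$ times. Hence $\|D\vfi_tv\|_0\ge ce^{at}\|v\|_0$ for a piecewise defined norm and some $a,c>0$. The function $\|v\|=\inf_{t\ge0}e^{-at}\|D\vfi_tv\|_0$ satisfies \eqref{exp}.
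\end{proof}

\subsection{Gates}
In a top piece $Y_c$, take the boundary of a thin tube around the core and remove $\{\theta_c=0\}$. This leaves a connected hypersurface that misses all fillings and that each old orbit crosses at most once.

For each vertex $v$ of $c$, choose a \emph{marked point} $b$ on this hypersurface whose orbit reaches the component of $\{\min\xi_i>1\}$ corresponding to $v$. By Lemma~\ref{fields} and $S^1$-invariance, there is an open set of such points. So we may also require that the orbit lands on $\gamma$, and that its $u$ coordinates do not all land on the $p_i$ at the same time. The \emph{gate} of $Y_c$ is a closed $u$-disc in the hypersurface with the marked points in its interior. Copies get the same gates and marked points.

In $Y_0$, choose a marked point $b_0$ whose coordinates lie in the last petals, outside $|x|\le3$, and are all sent to $0$ by the $g_i$. Choose its clock in $(\frac12,1)$ so that it lies on no filling; transversality excludes only finitely many values. The \emph{bottom gate} is a small closed disc around $b_0$ in its clock level.

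The gates miss all fillings, and the old orbit of a marked point meets no gate at positive times. Each gate $\Sigma$ lies in a slightly larger open disc $\Sigma^+$ with a flow box $\Sigma^+\times(-\delta,\delta)$, whose points can be separated from all other points.

Suppose that a finite \emph{list} of fillings is assigned to each marked point $b$. Near $b$ in $\Sigma$ we can write $\vfi_{\tau_0(x)}(x)=J(h(x),\frac12)$, where $h$ is a chart with $h(b)=0$. For each entry $\Delta$ of the list choose a large integer $l$. Define the \emph{slit} $D=h^{-1}(\lambda^{-l}R)$, and put
\[
\psi(x)=\begin{cases}\Delta(\lambda^lh(x)),&x\in D,\\
\vfi_{\tau(x)}(x),&x\notin D,\end{cases}
\qquad\tau(x)=\omega(\lambda^lh(x))\,(\tau_0(x)+l).
\]
Here $0\le\omega\le1$ is a bump function, equal to $1$ near $R$ and supported in a slightly larger box. Taking the integers $l$ far apart makes the supports disjoint. We obtain a transverse immersion $\psi:\Sigma^+\to\cM_1$, equal to the inclusion away from these supports.

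The segments $\vfi_{(0,\tau(x)]}(x)$ meet no gate: they follow the orbit of $b$ and then stay in the first petals. By \eqref{exp}, $D\psi$ does not decrease $\|\cdot\|$ outside the slits. On the slits it expands by at least a constant times $e^{al}$, which is as large as we wish.

Remove the gates from $\cM_1$. For each gate, glue in a new box $\Sigma^+\times(-\delta,\delta)$ along the complement of $\Sigma\times\{0\}$. For $t\le0$ use the old flow box, and for $t\ge0$ use $(x,t)\mapsto\vfi_t\psi(x)$, with $\delta$ small. Call the result $\cM$, and its flow the \emph{new flow}. A new orbit that reaches a gate at $x$ continues from $\psi(x)$. Until it meets a slit, it follows an old orbit, skipping only segments that contain no gate point.

\begin{lemma}\label{newflow}
If the integers $l$ are large, the new flow is an expanding branched flow.
\end{lemma}

\begin{proof}
The two halves of a new box have disjoint images near each point of $\Sigma\times\{0\}$, so Lemma~\ref{glue} applies. A new point $(x,0)$ is the only point with its immediate past. Successive passages through gates are at least $\delta$ apart. This gives (B1). Two inseparable points lie outside the gates at small positive times, and there (B2) for the old flow applies.

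For (B3), remove smaller open flow boxes around the gates from the old compact set, and add the corresponding closed new boxes. After an initial time, an orbit lies in a removed box only if it lies in the image of one of the added boxes. Finally \eqref{exp} persists, because $D\psi$ never decreases $\|\cdot\|$.
\end{proof}

\subsection{The homotopy type}

\begin{proposition}\label{K}
The additional pieces and the lists can be chosen so that $\cM\simeq K$, there are $m=|\chi(K)|$ Lorenz pieces, and the list at $b_0$ contains every filling constructed.
\end{proposition}

\begin{proof}
Let $Z$ be $\cM_1$ without the top gates, and let $Z^-$ be $Z$ without the bottom gate. We first record three facts about the $\Z\pi$-module $\cK=\pi_{u+1}(K,Z)$.

(a) Suppose $\cM_1=\cM_0$, with $n$ top pieces. By Lemma~\ref{type}, $Z$ has the type of a finite $u$-complex with Euler characteristic $(-1)^un$, and $Z\to K$ is $u$-connected. The relative chain complex has length $u+1$ and homology only in the top degree. So $\cK$ is stably free of rank $n-m$, as in \cite{Wa}. Restoring the gate of $Y_c$ attaches a $(u+1)$-cell, with class $\partial_c\in\cK$. The fillings lie in $Z$. With their null-homotopies in $K$ they define classes $z(\Delta)\in\cK$. By Lemmas~\ref{Q} and~\ref{fill}, these classes and the $\partial_c$ generate $\cK$.

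(b) Adding a copy or a Lorenz piece adds a trivially attached $u$-cell to $Z$, on which the new filling has degree $\pm1$. Extend the map to $K$ by identifying a copy with its original, or trivially over the sphere $z(\Delta)$ of a Lorenz piece. Then $\cK$ gains a free summand generated by the new $z(\Delta)$.

For a copy $c'$ of $c$ we have $\partial_{c'}=\partial_c$, and the attaching spheres are also homotopic in $Z^-$. Indeed, the two solid tori form an $S^u\times S^1$ that misses the bottom gate. In it, the spheres around the two gates differ by $(1-t)[S^u]$, where $t$ is the class of the circle, and $t=1$ in $\pi$.

(c) By Lemma~\ref{glue}, $\cM$ is obtained from $Z^-$ by attaching one $(u+1)$-cell for each gate. The segments $\vfi_{(0,\tau(x)]}(x)$ lie in $Z^-$. So an entry $\Delta$ at $b$ changes the attaching class by $g_bz(\Delta)$, where $g_b\in\pm\pi$ records the orbit from $b$ to $Y_0$ and the orientation of $h$. It depends only on $b$, and is the same in a copy.

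If $b,b'$ correspond to vertices $v,v'$ of $c$, then $g_b^{-1}g_{b'}$ is, up to sign, the class in $\pi_1(Q/Q_0)$ of a path from $v$ to $v'$ in $c$. Every edge outside $Q_0$ lies in a $u$-cell outside $Q_0$. Hence these elements and $-1$ generate $\pm\pi$.

\emph{Step 1: the desired attaching classes.} Add copies until $\cK$ is free of rank $n-m$, where $n$ is the new number of top pieces. Let $L=(\Z\pi)^n$, and let $\partial:L\to\cK$ be given by the $\partial_c$. Let $\mathcal Z\subset\cK$ be generated by the fillings. By (a) there is $\mu:\cK\to L$ with $\partial\mu\equiv\mathrm{id}$ modulo $\mathcal Z$.

Add $n-m$ more copies and $m$ Lorenz pieces. By (b), the new relative group is $\cK\oplus L$, and its second summand is generated by fillings. The free module on the top pieces becomes $L\oplus\cK$, where the second summand has as basis the differences between the new copies and their originals. The boundary map is $(f,k)\mapsto(\partial f,0)$. It is congruent modulo $\mathcal Z\oplus L$ to the isomorphism
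\[
\Theta(f,k)=\bigl(k+\partial(f-\mu k),\ f-\mu k\bigr).
\]
So the classes $\partial_c$ become a basis after adding to each a finite sum of terms $gz(\Delta)$, with $g\in\pm\pi$.

\emph{Step 2: realizing the coefficients.} Take a filling $\Delta$, and marked points $b,b'$ of an original top piece $Y_c$. Add an auxiliary copy $c'$, with filling $\Delta'$. Give it the lists that $c$ will eventually have, together with $\Delta'$ at $b$ and $\Delta$ at $b'$. The new attaching classes of $c'$ and $c$ then differ by
\[
r=g_bz(\Delta')+g_{b'}z(\Delta).
\]
The element $r$ can replace $z(\Delta')$ as the new free generator, and $z(\Delta')\equiv-g_b^{-1}g_{b'}z(\Delta)$ modulo $r$. We allow $b=b'$.

By (c), repeating this operation represents any $gz(\Delta)$ by a filling, modulo the elements $r$. We can therefore choose lists for the pieces of Step 1 whose new attaching classes are the values of $\Theta$, modulo the elements $r$.

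Add one last copy of an original piece $Y_c$. Give it the lists of $c$ and, in addition, one entry at some $b$ for every filling, its own included. The corresponding difference is
\[
r_*=g_b\sum_\Delta z(\Delta),
\]
which can again replace the new free generator. The new attaching classes of all the top pieces now form a basis of $\pi_{u+1}(K,Z)$. Attaching these cells to $Z$ gives a space equivalent to $K$, by Whitehead's theorem.

\emph{Step 3: the bottom gate.} List every filling once at $b_0$. This changes the attaching class of the bottom cell, in $\pi_u(Z^-)$, by a unit multiple of $r_*$. That class is the difference of two top attaching classes, so it vanishes once the top cells are attached. The homotopy type is therefore still that of $K$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s:A}

Take $\cM$ as in Proposition~\ref{K}, with the integers $l$ large. Let $\cS$ be the set of points whose new orbits land on $\gamma$. Let $\Omega$ be the new forward orbit of an arbitrarily small neighbourhood of $\gamma$.

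\begin{lemma}\label{unst}
The set $\Omega$ meets the stable line of each singularity. Every regular point that has a complete past has a forward iterate in $\Omega$.
\end{lemma}

\begin{proof}
A neighbourhood of $\gamma$ grows, within the first petals, to cover their product. By Lemma~\ref{words}(2), each later turn adds one petal in each factor not yet covered. So the whole clock level $\frac12$ of $Y_0$ is covered before the bottom gate is met. Thus $\Omega$ contains this level and the bottom gate. Hence it contains the positive orbits of all fillings. By Lemma~\ref{fill} and the same growth of petals, it contains every core, and then every top gate. It also meets every stable line.

An orbit that never meets a gate ends in $Y_0$, in a core, or in a stable line. A regular point of a stable line with a complete past has come through a gate.
\end{proof}

\begin{lemma}\label{stab}
The set $\cS$ is dense in $\cM$.
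\end{lemma}

\begin{proof}
The points whose old orbits land on $\gamma$ are dense: perturb off successive cores or stable lines to reach $Y_0$, and then perturb each coordinate.

Call a point a \emph{wall point} if one of its coordinates $y_i$ lies on $p_i$. Wall points remain wall points and never meet a gate. The same perturbation, keeping that coordinate on $p_i$, shows that they belong to $\overline\cS$.

Since the time maps are open, $\overline\cS$ contains every point whose new orbit enters it. So it contains the boundary of each slit, which is mapped to wall points. It contains the cores with $S(c)\ne\emptyset$, in which eventual wall points are dense. It also contains the top cores, on which the pasts of the marked points accumulate.

Suppose that the forward invariant open set $O=\cM\setminus\overline\cS$ is not empty. An old orbit that starts in $O$ and lands on $\gamma$ must meet a slit, and its first meeting lies on the new orbit. So $O$ contains a Euclidean ball in a slit. Let $r$ be the supremum of the radii of such balls. Choose one, $\mathfrak b$, closed and of radius $r/5$, such that $\psi(\mathfrak b)$ misses the stable lines. This is possible because a filling meets them in at most one point.

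For $x\in\mathfrak b$, let $t(x)$ be the first time at which the old orbit of $\psi(x)$ meets a slit. It is finite for some $x$, by the preceding argument. The meeting point lies in $O$, hence in the interior of the slit. So the set where $t$ is finite is open, and $t$ is smooth there.

We claim that $t$ is finite everywhere. Otherwise there is a segment $[x_0,x_1]$ on which $t$ is infinite only at $x_1$. The old orbit of $\psi(x_1)$ does not end in a core, since the cores miss $O$. So it enters $Y_0$, say by time $t_0$. For $x$ near $x_1$, the slit that is met is then in the bottom gate. Thus $t(x)$ plus the clock of $\vfi_{t_0}\psi(x)$ is constant modulo $1$. By continuity $t(x)$ stays bounded as $x\to x_1$, and so $t(x_1)<\infty$. This proves the claim.

The map $x\mapsto\vfi_{t(x)}\psi(x)$ is therefore a local diffeomorphism from $\mathfrak b$ into the part of $O$ in one slit. On the gates, which were fixed before the integers $l$, the Euclidean norms are comparable to $\|\cdot\|$. So for large $l$ this map expands Euclidean lengths by more than $10$. Lifting straight segments shows that its image contains a ball of radius $2r$, a contradiction.
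\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Proposition~\ref{real} to $\cM$, with Remark~\ref{bundle} if a disc bundle is prescribed. We obtain a sectional-Anosov flow $X$ on a manifold $M\simeq K$, with $\dim F=u+1$ and $|\chi(K)|$ singularities. Let $\hat\gamma$ be the periodic orbit over $\gamma$. Then
\[
W^s(\hat\gamma)\supset\varpi^{-1}(\cS),\qquad\varpi(W^u(\hat\gamma))\supset\Omega.
\]
Let $X'$ be $C^1$-close to $X$, and let $\gamma'$ be the continuation of $\hat\gamma$. We show that $M(X')$ is the homoclinic class of $\gamma'$, and hence transitive. We use the persistence of sectional hyperbolicity and the continuity of local invariant manifolds \cite{HPS}.

Fix a small compact trapping neighbourhood $U$ of $M(X)$. Around each singularity fix a block $N=D^u\times D^{\dim M-u}$, which orbits leave transversally through $\partial D^u\times D^{\dim M-u}$. Fix also a much smaller open neighbourhood $N'$ of the singularity, and put $U_0=U\setminus\bigcup N'$.

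\emph{The manifold $W^u(\gamma')$ is dense in $M(X')$.} By Lemma~\ref{unst} and the contraction of the fibres, each point of $M(X)\cap U_0$ has a forward iterate whose local strong stable manifold crosses $W^u(\hat\gamma)$ transversally. By compactness, the same holds on $M(X')\cap U_0$, within a bounded time. So a point of $M(X')$ whose past visits $U_0$ at arbitrarily remote times lies in $\overline{W^u(\gamma')}$.

Every other point lies in the unstable manifold of a singularity. By Lemma~\ref{unst}, $W^u(\gamma')$ crosses the stable manifold of that singularity transversally. The inclination lemma gives the same conclusion.

\emph{Homoclinic points are dense in $W^u(\gamma')$.} We use a growth argument, close to one in \cite{CY}, in which the time spent near a singularity compensates for the cutting of a disc.

Take a narrow cone field around $F$ on $U$. Average a metric on bivectors along a long piece of the flow of $X$. Then, for every $X'$ near $X$, the areas of planes in the cone grow at an instantaneous rate at least some $a'>0$.

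Consider $u$-discs transverse to $X'$ whose tangent spaces, together with $X'$, remain in the cones in forward time. Measure their tangent vectors by $|v\wedge X'|$. A flow holonomy that takes time at least $t$ multiplies these lengths by at least $e^{a't}$. By a \emph{ball} we mean a closed intrinsic ball in such a disc, centred at some $w\in U_0$ and lying in the local section normal to $X(w)$.

The local stable manifolds of the singularities have codimension $u$, and are uniformly transverse to the time-one images of small balls. So there is $C>1$ such that every small ball of radius $r$ contains an intrinsic ball of radius $r/C$ whose time-one image misses them. Fix $T$ with $e^{a'T}>2C$, and then a small $\epsilon>0$, both independent of $X'$. For a ball with centre $w$ and radius $r<\epsilon$ there are two cases.
\begin{itemize}
\item If $X'_t(w)\in U_0$ for some $t\in[1,T+1]$, the holonomy along this segment produces a ball of radius $e^{a'/2}r$.
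\item Otherwise the whole ball stays in one block $N$ during $[1,T+1]$. The smaller ball of radius $r/C$ flows continuously to the exit set of $N$, and its image contains an intrinsic ball of radius $2r$. A further short holonomy produces a ball of radius $2r$.
\end{itemize}
Hence the forward orbit of every ball contains a ball of radius $\epsilon$.

By Lemma~\ref{stab}, there are finitely many compact discs of codimension $u$ in $\varpi^{-1}(\cS)\subset W^s(\hat\gamma)$ such that every ball of radius $\epsilon$ crosses one of them, uniformly transversally and away from the boundaries. This persists when $X'$ is close enough to $X$. So every ball meets $W^s(\gamma')$ transversally. Applying this to arbitrarily small balls in the local unstable manifold of $\gamma'$ shows that transverse homoclinic points are dense in $W^u(\gamma')$. Therefore $M(X')$ is the homoclinic class of $\gamma'$.
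\end{proof}

\end{document}
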